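\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\title[Optimal weighted volume conditions for parabolic inequalities]{Optimal weighted volume conditions for parabolic differential inequalities with a potential on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic inequalities on manifolds; $p$-Laplacian; weighted volume growth; nonexistence of solutions}
\subjclass[2020]{35K92; 35B53; 35R01; 35R45}

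\begin{document}

\begin{abstract}
Mastrolia, Monticelli and Punzo proved that nonnegative solutions of $\partial_tu-\Delta_pu\ge V(x,t)u^q$ on a complete manifold vanish if two weighted space-time volumes, and small perturbations of them, satisfy critical logarithmic bounds. We replace the logarithm by an arbitrary majorant and the perturbations by an arbitrary increasing weight in $\log V$, and we determine exactly which majorants and weights force nonexistence. For $p>2$ no perturbation is needed, and on suitable regions one of the two volumes suffices. For $p\le2$ a weight is needed, and we characterize the admissible ones. For nonmonotone majorants the expected Dini condition is not sufficient; the correct condition involves Ces\`aro means.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with nonnegative weak solutions (see Definition \ref{def}) of
\begin{equation}\label{eq}
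\partial_tu-\Delta_pu\ge V(x,t)\,u^q\qquad\text{in }M\times(0,\infty),
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Throughout, $M$ is a connected, complete, noncompact Riemannian manifold with measure $\mu$, the exponents satisfy $p>1$ and $q>\max\{1,p-1\}$, and $V$ is locally integrable and positive a.e. We write $r=r(x)$ for the distance from a fixed point, $B_R=\{r<R\}$ and $S=M\times[0,\infty)$. No initial condition is imposed, so the nonexistence results apply to the Cauchy problem with any nonnegative datum.

If $M=\R^m$ and $V\equiv1$, the only solution is $u=0$ when $q\le p-1+p/m$. This goes back to Fujita \cite{Fu} and Hayakawa \cite{Ha} for the semilinear heat equation; for \eqref{eq} see Mitidieri and Pohozaev \cite{MP}. Zhang \cite{Zh} extended Fujita's theorem to manifolds with polynomial growth and controlled volume density. For elliptic inequalities, Grigor'yan and Kondratiev \cite{GK} and Grigor'yan and Sun \cite{GS} showed that an upper bound on the volume of balls is enough; the $p$-Laplacian with a potential is treated in \cite{MMP1}.

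Our starting point is the parabolic theorem of Mastrolia, Monticelli and Punzo \cite{MMP}, recalled in Remark \ref{rem1}. It has been extended to other diffusions by von Criegern, Grillo and Monticelli \cite{CGM} and by Zhao \cite{Zhao}. These papers keep the form of the hypotheses of \cite{MMP}, except that one of the four inequalities in the endpoint hypothesis is dropped. Integral conditions, conjectured in the elliptic case in \cite{GSV}, have recently been obtained for $V\equiv1$. Gu, Hao, Huang and Sun \cite{GHHS} treated the heat operator on graphs, and Qin and Sun \cite{QS} proved that
\begin{equation}\label{QS}
\int^\infty\frac{R^{p-1}}{\mu(B_R)^{q-p+1}}\,dR=\infty
\end{equation}
forces $u=0$ on every complete manifold. Here we find the optimal form of the theorem of \cite{MMP} for a general potential $V(x,t)$.

\subsection{Main results}
Let
\[
\alpha:=\frac1{q-1},\qquad\beta:=\frac{p-1}{q-p+1};
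\]
these are the exponents $\bar s_2,\bar s_4$ of \cite{MMP}. Note that $\beta>\alpha$ exactly when $p>2$, and that
\begin{equation}\label{id}
(q-p+1)(1+\beta)=q,\qquad(p-1)(1+\beta)=q\beta,\qquad p(1+\beta)=1+(q+1)\beta .
\end{equation}
Given $\theta_1,\theta_2\ge1$, put $\rho:=r^{\theta_2}+t^{\theta_1}$ and $\Sigma_k:=\{2^k<\rho\le2^{k+1}\}\subset S$ for $k\ge1$. Let $\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing, and define
\begin{align*}
\cA_k&:=\iint_{\Sigma_k}\big(2^{-k}t^{\theta_1-1}\big)^{1+\alpha}\,V^{-\alpha}\,d\mu\,dt,\\
\cB_k&:=\iint_{\Sigma_k}\big(2^{-k}r^{\theta_2-1}\big)^{p(1+\beta)}\,V^{-\beta}\,\Psi\Big(\frac{\log_+V}k\Big)\,d\mu\,dt .
\end{align*}
For a sequence $\Lambda=(\Lambda_k)_{k\ge1}$ of positive numbers we consider the following hypothesis.

\smallskip
\noindent\textbf{HP}$(\Lambda,\Psi)$. There exist $\theta_1,\theta_2\ge1$ and $C>0$ such that $\cA_k\le C\Lambda_k^\alpha$ and $\cB_k\le C\Lambda_k^\beta$ for all large $k$.

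\begin{rem}\label{rem1}
Take $\Psi\equiv1$, and replace $\alpha,\beta$ by $\alpha-\eps,\beta-\eps$ in the two integrands. Hypothesis HP1 of \cite{MMP} requires the resulting integrals to be $O(C^{k\eps}k^{s_2})$ and $O(C^{k\eps}k^{s_4})$, uniformly for small $\eps>0$, with $s_2<\alpha$ and $s_4<\beta$. Hypothesis HP2 allows $s_2=\alpha$ and $s_4=\beta$, but requires perturbations of both signs. By \cite[Theorems 1.2 and 1.3]{MMP}, either one gives $u=0$. Letting $\eps\to0$, and also choosing $\eps=1/k$, we see that either one implies \textbf{HP}$(\Lambda,\Psi)$ with $\Lambda_k=k$ and $\Psi(s)=e^s$.
\end{rem}

\begin{theorem}\label{thm1}
Assume {\rm\textbf{HP}}$(\Lambda,\Psi)$, where
\begin{equation}\label{C}
\sum_{n=1}^\infty\Big(\frac1n\sum_{k=1}^n\Lambda_k^{-\frac1{q+1}}\Big)^{q+1}=\infty
\end{equation}
and
\begin{equation}\label{D}
\text{either}\quad p>2\quad\text{or}\quad\int_0^\infty\Psi(s)^{-\frac1{q\beta}}\,ds<\infty .
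\end{equation}
Then every weak solution of \eqref{eq} vanishes a.e.
\end{theorem}

By Hardy's inequality, \eqref{C} implies the Dini condition $\sum1/\Lambda_k=\infty$. The two are equivalent for nondecreasing $\Lambda$, so $\Lambda_k=k\log(2+k)$ is allowed. For $p>2$ one may take $\Psi\equiv1$, that is, only the unperturbed integrals are needed. For $p\le2$ one may take $\Psi(s)=(1+s)^\nu$ with any $\nu>q\beta$.

When $p>2$ the second integral can be dispensed with, on regions that expand fast enough.

\begin{theorem}\label{thm2}
Let $p>2$, $c_0>0$ and $W(t):=\int_{B_{c_0t^{1/p}}}V(x,t)^{-\alpha}\,d\mu$. If $\int_\tau^\infty W^{1-q}\,dt=\infty$ for every $\tau>0$, then every weak solution of \eqref{eq} vanishes a.e. In particular, if $p>2$ and $\theta_2\le p\theta_1$, the single condition $\sum_k\cA_k^{1-q}=\infty$ suffices.
\end{theorem}

The next result shows that the conditions in Theorem \ref{thm1} cannot be weakened.

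\begin{theorem}\label{thm3}
Let $m\ge2$, $\theta_1,\theta_2\ge1$, $\Lambda$ and $\Psi$ be given. In each of the following cases there exist a complete $m$-dimensional model manifold, a positive locally bounded potential, a nontrivial locally Lipschitz solution of \eqref{eq}, and constants $c,C>0$, such that the stated bounds hold for all $k$.
\begin{itemize}
\item[(a)] If $\sum1/\Lambda_k<\infty$, then $\cA_k\le C\Lambda_k^\alpha$ and $\cB_k\le Ce^{-ck}$.
\item[(b)] If \eqref{C} fails, and either $p<2$ or $\theta_2>p(p-1)\theta_1$, then $\cA_k\le Ce^{-ck}$ and $\cB_k\le C\Lambda_k^\beta$.
\item[(c)] If \eqref{D} fails, then $\cA_k+\cB_k\le Ce^{-ck}$.
\end{itemize}
\end{theorem}

Theorems \ref{thm1} and \ref{thm3} immediately give the following characterization.

\begin{cor}\label{cor0}
Let $\inf_k\Lambda_k>0$. Hypothesis {\rm\textbf{HP}}$(\Lambda,\Psi)$ excludes nontrivial solutions of \eqref{eq}, for every manifold and every potential, if and only if \eqref{C} and \eqref{D} hold. If $\Lambda$ is nondecreasing, or if $p<2$, the same equivalence holds for each fixed pair $\theta_1,\theta_2$.
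\end{cor}

\begin{rem}
(i) Let $\Lambda_k=1$ if $k$ is a power of $2$, and $\Lambda_k=k^2$ otherwise. Then $\sum1/\Lambda_k=\infty$, but \eqref{C} fails. So the direct analogue of \eqref{QS} is false for general potentials.

(ii) In examples (a) and (b), $V$ lies between two powers of $2+\rho$, and the estimates remain valid with $1+t$ and $1+r$ in the weights. Hence the perturbed bounds of Remark \ref{rem1} hold too. In particular, neither logarithmic exponent in HP2 can be increased.

(iii) Optimality refers to the class of all manifolds and potentials, not to an individual pair $(M,V)$. Also, for nonmonotone $\Lambda$ and \emph{fixed} $\theta_1,\theta_2$, we do not determine the optimal condition when $p=2$ and $\theta_2/\theta_1\le2$, or when $p<\theta_2/\theta_1\le p(p-1)$.
\end{rem}

\subsection{Applications}
Theorem \ref{thm1} is deduced from a criterion for arbitrary cut-off functions, Proposition \ref{prop}. This also improves the results of \cite{MMP} on separated potentials.

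\begin{cor}\label{cor1}
Let $V\ge f(t)h(x)$, with $f,h>0$ measurable. Suppose that for large $R$ and $T$
\begin{align*}
\int_{B_R}h^{-\alpha}d\mu&\le CR^{\sigma_1}(\log R)^{\delta_1},&\int_0^Tf^{-\alpha}dt&\le CT^{\sigma_2}(\log T)^{\delta_2},\\
\int_{B_R}h^{-\beta}d\mu&\le CR^{\sigma_3}(\log R)^{\delta_3},&\int_0^Tf^{-\beta}dt&\le CT^{\sigma_4}(\log T)^{\delta_4},
\end{align*}
where $\sigma_1,\sigma_4>0$, $\sigma_2<1+\alpha$ and $\sigma_1\sigma_4=(1+\alpha-\sigma_2)(p(1+\beta)-\sigma_3)$. If $p\le2$, suppose also that $\int_{B_R}h^{-\beta'}d\mu$ grows at most polynomially for some $\beta'\in[0,\beta)$. If
\begin{equation}\label{logs}
\sigma_4(\delta_1+\delta_2-\alpha)+(1+\alpha-\sigma_2)(\delta_3+\delta_4-\beta)\le0,
\end{equation}
then every weak solution of \eqref{eq} vanishes a.e.
\end{cor}

In this critical case, \cite[Corollary 1.6]{MMP} requires each of the two summands in \eqref{logs} to be nonpositive, together with two-sided pointwise bounds on $f$ and $h$.

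\begin{cor}\label{cor2}
Let $V\ge h(r(x))$, with $h$ positive and nonincreasing. If
\[
\int^\infty\frac{h(R)\,R^{p-1}}{\mu(B_R)^{q-p+1}}\,dR=\infty,
\]
then every weak solution of \eqref{eq} vanishes a.e.
\end{cor}

For $h\equiv1$ this is the criterion \eqref{QS} of Qin and Sun.

The papers \cite{MP,GK,GS,MMP} test the inequality with a negative power of $u$ times a cut-off function. We replace the power by a decreasing function whose variation is distributed over the dyadic levels of $u$ according to an integrable weight. The weight and the cut-off are then chosen together. The use of model manifolds to prove sharpness follows \cite{GK,GS}.

Section \ref{sec2} contains the test function estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, Theorem \ref{thm3} in Section \ref{sec4}, and the last two corollaries in Section \ref{sec5}.

\section{Auxiliary results}\label{sec2}

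\begin{defi}\label{def}
A function $u\ge0$ is a \emph{weak solution} of \eqref{eq} if $u$ and $|\nabla u|$ belong to $L^p_{loc}(M\times(0,\infty))$, $Vu^q\in L^1_{loc}(M\times(0,\infty))$, and \eqref{eq} holds in the sense of distributions.
\end{defi}

This class contains that of \cite{MMP}. In Sections \ref{sec2}, \ref{sec3} and \ref{sec5}, $u$ is a weak solution and $t_0>0$ is fixed but arbitrary. In these sections all double integrals are restricted to $t>t_0$ and taken with respect to $d\mu\,dt$. It suffices to prove that $u=0$ for $t>t_0$.

\begin{lemma}\label{lem1}
Let $\Phi(x,t,\xi)=F(z(x,t),\xi)$, where $z:S\to\R^n$ is locally Lipschitz and $F\in C^1(\R^n\times(0,\infty))$. Assume that $\Phi\ge0$, that $\partial_\xi\Phi\le0$, and that $\Phi$ vanishes for $(x,t)$ outside a compact set $K$. Assume that $\Phi$, $\nabla\Phi$, $\partial_t\Phi$ are bounded, and that $\partial_\xi\Phi$ is bounded on $\{\xi\ge\eps\}$ for each $\eps>0$. Finally, let
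\[
|\nabla\Phi|^p\le Q\,|\partial_\xi\Phi|^{p-1},
\]
where $Q(x,t,\xi)$ is measurable, continuous in $\xi\ge0$, and $0\le Q\le C(1+\xi^p)\mathbf 1_K$. Then, omitting the variables $x,t$,
\begin{equation}\label{basic}
\iint Vu^q\,\Phi(u)\le\iint Q(u)-\iint\int_0^u\partial_t\Phi(\xi)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\vartheta(t)\le1$ be Lipschitz, nondecreasing and zero for $t\le t_0$. Then $\vartheta\Phi$ satisfies the assumptions with $\vartheta Q$ in place of $Q$, and $\partial_t(\vartheta\Phi)\ge\vartheta\partial_t\Phi$. Since we can let $\vartheta\uparrow\mathbf 1_{(t_0,\infty)}$ at the end, we may assume that $\Phi=0$ for $t\le t_0$.

Put $X=|\nabla u|^{p-2}\nabla u$, and let the subscript $\delta$ denote mollification in time. Near the support of $\Phi$, the function $u_\delta$ is of class $W^{1,p}$ in all variables, and $\partial_tu_\delta-\operatorname{div}X_\delta\ge(Vu^q)_\delta$. By approximation, this inequality can be tested with the bounded $W^{1,p}$ function $\Phi(u_\delta+\eps)$. We have
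\[
\Phi(u_\delta+\eps)\,\partial_tu_\delta=\partial_t\int_0^{u_\delta}\Phi(\xi+\eps)\,d\xi-\int_0^{u_\delta}\partial_t\Phi(\xi+\eps)\,d\xi,
\]
and the first term on the right has integral zero. As $\delta\to0$ along a subsequence, $\Phi(u_\delta+\eps)$ converges boundedly a.e.\ and its spatial gradient converges in $L^p$. Hence
\[
\iint Vu^q\Phi(u+\eps)\le\iint\Big(\langle X,\nabla\Phi(u+\eps)\rangle-|\partial_\xi\Phi(u+\eps)|\,|\nabla u|^p\Big)-\iint\int_\eps^{u+\eps}\partial_t\Phi(\xi)\,d\xi,
\]
where $\nabla\Phi$ is the gradient at fixed $\xi$. By Young's inequality, the first integrand on the right is at most $Q(u+\eps)$. Now let $\eps\to0$ and use dominated convergence.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem2}
For every $\eps\in(0,\beta)$ there exist $\eta,\gamma>0$ with the following property. Let $w:\R\to(0,\frac12]$ be locally Lipschitz, with $|w'|\le\eta w$ and $\int_0^\infty w\le L$. Let $\varphi:S\to[0,1]$ be Lipschitz with compact support. Let $\ell,Y$ be measurable functions on $S$ with $Y\ge|\nabla\varphi|^pw(\ell)^{1-p}$, and put $Z=e^{(q-p+1)\ell}\,Y/V$. Then
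\begin{equation}\label{main}
\iint\varphi^\gamma V\min\{u^q,u^{q-\frac12}\}\le C\iint|\partial_t\varphi|^{1+\alpha}V^{-\alpha}+C\iint_{\{Y>0\}}Y^{1+\beta}V^{-\beta}\big(Z^\eps+Z^{-\eps}\big),
\end{equation}
where $C$ depends only on $p,q,\eps,L$.
\end{lemma}

\begin{proof}
Put $\sigma_\pm=(p-1)(1\pm\eta)$. Choose $\eta\in(0,1)$ so small that $\sigma_+<\min\{p,q\}$ and $|\frac q{q-\sigma_\pm}-1-\beta|\le\eps$. Let $\gamma=\max\{1+\alpha,\frac{pq}{q-\sigma_+}\}$ and
\[
\chi(\xi)=\exp\int_0^{-\log\xi}w(s)\,ds .
\]
Then $\xi\chi'=-w(-\log\xi)\chi$ and $\min\{1,\xi^{-1/2}\}\le\chi\le e^L$. Since $\xi^{1/2}\chi$ is nondecreasing, $\int_0^\xi\chi\le2\xi\chi(\xi)$. We apply Lemma \ref{lem1} with
\[
\Phi=\varphi^\gamma\chi(\xi),\qquad Q=\gamma^p\varphi^{\gamma-p}|\nabla\varphi|^p\chi(\xi)\Big(\frac\xi{w(-\log\xi)}\Big)^{p-1}.
\]
This is allowed, because $Q\le C(\xi^{\sigma_+}+\xi^{\sigma_-})$ by the bound on $w'$.

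Write $y=ue^\ell$. Then $w(-\log u)\ge w(\ell)\min\{y,1/y\}^\eta$, and Young's inequality gives
\begin{align*}
Q(u)&\le\chi(u)Ve^{-q\ell}\,\gamma^p\varphi^{\gamma-p}Z\,(y^{\sigma_+}+y^{\sigma_-})\\
&\le\chi(u)Ve^{-q\ell}\Big(\tfrac12\varphi^\gamma y^q+CZ^{\frac q{q-\sigma_+}}+CZ^{\frac q{q-\sigma_-}}\Big).
\end{align*}
By \eqref{id}, $Ve^{-q\ell}Z^{1+\beta}=Y^{1+\beta}V^{-\beta}$. Therefore
\[
Q(u)\le\tfrac12Vu^q\Phi(u)+CY^{1+\beta}V^{-\beta}(Z^\eps+Z^{-\eps}),
\]
and $Q=0$ where $Y=0$. Similarly,
\[
\Big|\int_0^u\partial_t\Phi\,d\xi\Big|\le2\gamma\varphi^{\gamma-1}|\partial_t\varphi|\,u\chi(u)\le\tfrac14Vu^q\Phi(u)+C|\partial_t\varphi|^{1+\alpha}V^{-\alpha}.
\]
The left-hand side of \eqref{basic} is finite, so we can absorb these terms and obtain \eqref{main}.
\end{proof}

For a positive sequence $\Lambda$ and $j\ge0$ we use the notation
\[
y_k:=\Lambda_k^{-\frac1{q+1}},\qquad I_j:=\{k:2^j\le k<2^{j+1}\},\qquad\bar y_j:=2^{-j}\sum_{k\in I_j}y_k .
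\]

\begin{lemma}\label{lem3}
Condition \eqref{C} holds if and only if $\sum_j2^j\bar y_j^{\,q+1}=\infty$.
\end{lemma}

\begin{proof}
For $n\in I_j$ and $j\ge1$ we have $\frac14\bar y_{j-1}\le\frac1n\sum_{k\le n}y_k\le\sum_{i\le j}2^{i-j}\bar y_i$. The lower bound gives one implication. For the other, put $x_j=2^{j/(q+1)}\bar y_j$. Then
\[
2^{j/(q+1)}\sum_{i\le j}2^{i-j}\bar y_i=\sum_{i\le j}2^{-(j-i)q/(q+1)}x_i,
\]
and convolution with a summable sequence is bounded on $\ell^{q+1}$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

We call a sequence of compactly supported Lipschitz functions $\varphi_k:S\to[0,1]$ \emph{exhausting} if, for large $k$, $\varphi_{k+1}=1$ on $\{\varphi_k>0\}$, and if each compact set is contained in $\{\varphi_k=1\}$ for large $k$. Put $G_k=\{\nabla\varphi_k\ne0\}$ and, for a fixed $\eps\in(0,\beta)$,
\begin{gather*}
a_k=\iint|\partial_t\varphi_k|^{1+\alpha}V^{-\alpha},\qquad b_k^\pm=\iint_{G_k}|\nabla\varphi_k|^{p(1+\beta\pm\eps)}V^{-(\beta\pm\eps)},\\
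b_k(\Psi)=\iint_{G_k}|\nabla\varphi_k|^{p(1+\beta)}V^{-\beta}\,\Psi\Big(\frac1k\log_+\frac V{|\nabla\varphi_k|^p}\Big).
\end{gather*}

\begin{prop}\label{prop}
Let $(\varphi_k)$ be exhausting, with $a_k\le C\Lambda_k^\alpha$ for large $k$. Suppose that one of the following holds:
\begin{itemize}
\item[(I)] $b_k(\Psi)\le C\Lambda_k^\beta$ for large $k$, $\int_0^\infty\Psi^{-1/(q\beta)}<\infty$, and \eqref{C} holds;
\item[(II)] $b_k^+b_k^-\le C\Lambda_k^{2\beta}$ for large $k$, and $\sum1/\Lambda_k=\infty$.
\end{itemize}
Then $u=0$ a.e.\ for $t>t_0$.
\end{prop}

For $V\equiv1$, a product of two perturbed energies as in (II) is used in \cite{QS}.

\begin{proof}
Let $\eta$ be given by Lemma \ref{lem2}. Fix $\lambda\in(0,1)$ and a large $k_0$; the constants below depend on neither. We shall choose finitely many numbers $d_k>0$, with $k\ge k_0$, such that
\[
\sum d_k=1,\qquad d_k\Lambda_k\le C\lambda,
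\]
and apply \eqref{main} to $\varphi=\sum d_k\varphi_k$. This function equals $1$ on $\{\varphi_{k_0}=1\}$. At almost every point, at most one of the $\varphi_k$ involved has a nonzero derivative. So the first integral on the right of \eqref{main} is at most $C\sum d_k(d_k\Lambda_k)^\alpha\le C\lambda^\alpha$. We shall show that the second is at most $C\lambda^\beta$. The conclusion then follows by letting $\lambda\to0$ and $k_0\to\infty$. Where $\nabla\varphi=0$ we take $\ell=Y=0$.

\smallskip
\emph{Case} (I). By Lemma \ref{lem3}, the numbers $e_j=\min\{1,\lambda2^j\bar y_j^{\,q+1}\}$ have infinite sum. Hence there is a finite set $J$ of indices with $2^j\ge k_0$ and $e_j\ge2^{-j}$, such that $1\le\sum_Je_j\le2$. For $j\in J$ put $w_j=2^{-j}e_j/\sum_{i\in J}e_i$. Then
\[
\sum_J2^jw_j=1,\qquad\tfrac12\,4^{-j}\le w_j\le\lambda\bar y_j^{\,q+1}.
\]
Let $I_j'=\{k\in I_j:y_k\ge\bar y_j/2\}$, so that $2^{j-1}\bar y_j\le\sum_{I'_j}y_k\le2^j\bar y_j$. For $j\in J$ and $k\in I_j'$ define
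\[
d_k=\frac{2^jw_j\,y_k}{\sum_{i\in I_j'}y_i}.
\]
Then $\sum d_k=1$ and $w_j/2\le d_k\le2w_jy_k/\bar y_j$. Since $\Lambda_k=y_k^{-q-1}$, it follows that
\begin{equation}\label{dk}
d_k\ge4^{-j-1},\qquad d_k\Lambda_k\le2^{q+1}\lambda,\qquad d_k^{q+1}w_j^{-q}\Lambda_k\le2^{q+1}\lambda .
\end{equation}

Next we choose $w$. Let $K=(2+p\log4)/(q-p+1)$ and, for $s\in\R$,
\[
\omega(s)=\Psi\big((s/K-1)_+\big)^{-\frac1{q\beta}},\qquad\tilde\omega(s)=\eta\int_0^\infty\omega(s-\sigma)e^{-\eta\sigma}d\sigma .
\]
The function $\tilde\omega$ is nonincreasing and integrable on $(0,\infty)$. It satisfies $\omega\le\tilde\omega\le1$ and $|\tilde\omega'|=\eta(\tilde\omega-\omega)\le\eta\tilde\omega$. Therefore
\[
w(s)=\frac12\sum_{j\in J}w_j\,\tilde\omega(2^{-j}s)
\]
is nonincreasing and satisfies the assumptions of Lemma \ref{lem2}, with $L=\int_0^\infty\tilde\omega$.

Where $\nabla\varphi\neq0$, take $Y=|\nabla\varphi|^pw(\ell)^{1-p}$ and define $\ell$ by the equation $Z=1$. This is possible, since $s\mapsto e^{(q-p+1)s}w(s)^{1-p}$ is an increasing homeomorphism of $\R$ onto $(0,\infty)$. On $G_k$, with $k\in I_j'$, we have $e^{(q-p+1)\ell}\le V/(d_k|\nabla\varphi_k|)^p$. By the first inequality in \eqref{dk},
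\[
\ell\le K2^j\Big(1+\frac1k\log_+\frac V{|\nabla\varphi_k|^p}\Big),\qquad\text{hence}\qquad w(\ell)\ge\frac{w_j}2\,\Psi\Big(\frac1k\log_+\frac V{|\nabla\varphi_k|^p}\Big)^{-\frac1{q\beta}}.
\]
By \eqref{id} and \eqref{dk}, the last integral in \eqref{main} is at most
\[
C\sum_{j\in J}\sum_{k\in I'_j}d_k^{p(1+\beta)}w_j^{-q\beta}b_k(\Psi)\le C\sum_{j\in J}\sum_{k\in I'_j}d_k\big(d_k^{q+1}w_j^{-q}\Lambda_k\big)^\beta\le C\lambda^\beta .
\]

\emph{Case} (II). Choose finitely many $d_k\le\lambda/\Lambda_k$ with sum $1$. For real numbers $\ell_k$, let $w(s)=\frac12\sum d_ke^{-\eta|s-\ell_k|}$; this is admissible with $L=1/\eta$. On $G_k$ take $\ell=\ell_k$ and $Y=2^{p-1}d_k|\nabla\varphi_k|^p$. The last integral in \eqref{main} is then at most
\[
C\sum d_k^{1+\beta}\big(z_k^\eps b_k^++z_k^{-\eps}b_k^-\big),\qquad z_k=d_ke^{(q-p+1)\ell_k}.
\]
The numbers $b_k^\pm$ are both zero or both positive. Choosing $\ell_k$ so that the two terms in parentheses are equal, we obtain the bound $C\sum d_k(d_k\Lambda_k)^\beta\le C\lambda^\beta$.
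\end{proof}

The weight $\Psi$ can be traded for a crude bound on a lower moment of $1/V$.

\begin{lemma}\label{lem4}
Let $0\le\beta'<\beta$ and $\Psi_0(s)=e^{(\beta-\beta')s/2}$. Suppose that $K^{-k}\le|\nabla\varphi_k|\le K$ a.e.\ on $G_k$, for some $K>1$. Then for every $N>0$ there is $C$ such that
\[
b_k(\Psi_0)\le Cb_k(1)+C2^{-Nk}\iint_{G_k}V^{-\beta'} .
\]
\end{lemma}

\begin{proof}
The weight in $b_k(\Psi_0)$ is at most $C\max\{1,V\}^{(\beta-\beta')/(2k)}$. Let $N'=2N/(\beta-\beta')$. On $\{V\le2^{N'k}\}$ the weight is bounded. On the complement, the whole integrand is at most $CV^{-\beta+(\beta-\beta')/2}\le C2^{-Nk}V^{-\beta'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let
\[
\tilde\rho=\max\{r,1\}^{\theta_2}+t^{\theta_1},\qquad\varphi_k=\min\{1,(4-2^{1-k}\tilde\rho)_+\}.
\]
This sequence is exhausting, and $\{0<\varphi_k<1\}\subset\Sigma_k$ because $\rho\le\tilde\rho\le\rho+1$. Clearly $a_k\le C\cA_k$. Almost everywhere on $G_k$ we have $r\ge1$ and
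\[
|\nabla\varphi_k|=2^{1-k}\theta_2r^{\theta_2-1}\in[2^{-k},4\theta_2].
\]
Hence $b_k(\tilde\Psi)\le C\cB_k$, where $\tilde\Psi(s)=\Psi((s-p)_+)$. If the integral in \eqref{D} is finite, Proposition \ref{prop}(I) gives the result.

Now let $p>2$. We may replace $\Lambda_k$ by $\max\{\Lambda_k,k^{-q-1}\}$. Indeed, if this changes finitely many terms, \eqref{C} persists by Lemma \ref{lem3}. If it changes infinitely many, then infinitely many terms of the new series in \eqref{C} are at least $1$. Since we integrate over $t>t_0$,
\[
\iint_{G_k}V^{-\alpha}\le C2^{k(1+\alpha)}\cA_k .
\]
As $\alpha<\beta$, Lemma \ref{lem4} with $\beta'=\alpha$ yields
\[
b_k(\Psi_0)\le C\cB_k+C2^{-k}\Lambda_k^\alpha\le C\Lambda_k^\beta .
\]
So Proposition \ref{prop}(I) applies with $\Psi_0$.
\end{proof}

The same argument with $\beta'=0$ shows that, for every $p>1$, condition \eqref{D} may be omitted if $\mu(B_R)$ grows at most polynomially.

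The proof of Theorem \ref{thm2} uses a test function with expanding support. It reflects the finite speed of propagation for $p>2$, known on manifolds from \cite{De}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $a=\frac{p-2}{p-1}$, $b=\frac{p-1}a$, and
\[
F(z,\xi)=z_+^{b+1}(z_++\xi^a)^{-b},\qquad v(z,\xi)=\min\{\xi,z_+^{1/a}\}.
\]
For $z,\xi>0$ we have
\begin{gather*}
F\le z\,\partial_zF\le(b+1)F,\qquad-\partial_\xi F=\frac{(p-1)\xi^{a-1}F}{z+\xi^a},\\
z+\xi^a\asymp z(\xi/v)^a,\qquad F\asymp z(v/\xi)^{p-1}.
\end{gather*}
Since $q>p-1>1$ and $(1-a)(p-1)=1$, these relations give
\begin{equation}\label{F}
\xi^qF\ge czv^q,\qquad\int_0^\xi F\le Czv,\qquad\int_0^\xi\partial_zF\ge cv,\qquad(\partial_zF)^p\le Cv\,|\partial_\xi F|^{p-1},
\end{equation}
with constants depending only on $p$.

Fix $\tau>t_0$ and $\eps\in(0,1)$, and let
\[
R(t)=\tfrac{c_0}4(t+\tau)^{1/p},\qquad\zeta=\eps\min\{1,(2-r/R(t))_+\}.
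\]
Then $\partial_t\zeta\ge0$. Where $\nabla\zeta\ne0$, we have
\[
|\nabla\zeta|^p=\frac{(4\eps/c_0)^p}{t+\tau},\qquad\partial_t\zeta\ge\frac\eps{p(t+\tau)}.
\]
Moreover, $\zeta(\cdot,t)$ vanishes outside $B_{c_0t^{1/p}}$ for $t\ge\tau$.

Let $\varphi(t)$ be Lipschitz and nonincreasing, equal to $1$ on $[0,\tau]$ and to $0$ for large $t$. Apply Lemma \ref{lem1} with $\Phi=\varphi^{1+\alpha}F(\zeta,\xi)$ and $Q=C\varphi^{1+\alpha}|\nabla\zeta|^pv(\zeta,\xi)$. Writing $v=v(\zeta,u)$, we obtain from \eqref{F}
\[
c\iint\varphi^{1+\alpha}\zeta Vv^q\le\iint\varphi^{1+\alpha}v\,\big(C|\nabla\zeta|^p-c\,\partial_t\zeta\big)+C\iint\varphi^\alpha|\varphi'|\,\zeta v .
\]
For small $\eps$ the first integral on the right is nonpositive. Young's inequality then gives
\[
\iint_{\{t<\tau\}}\zeta Vv^q\le C\int_{\{\varphi'\ne0\}}|\varphi'|^{1+\alpha}W\,dt .
\]
Take $-\varphi'=g_n/\int g_n$, where $g_n=\min\{W^{1-q},n\}\mathbf 1_{(\tau,n)}$. The right-hand side is at most $C(\int g_n)^{-\alpha}$, which tends to $0$ as $n\to\infty$. So $u=0$ a.e.\ in $B_{c_0\tau^{1/p}/2}\times(t_0,\tau)$, and we let $\tau\to\infty$.

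For the last assertion, take $c_0=3^{-1/\theta_2}$ and $J_k=\{t:2^k<t^{\theta_1}\le3\cdot2^{k-1}\}$. If $\theta_2\le p\theta_1$, then $\{t\in J_k,\ r<c_0t^{1/p}\}\subset\Sigma_k$. Hence $\int_{J_k}W\le C|J_k|^{1+\alpha}\cA_k$, and Jensen's inequality gives $\int_{J_k}W^{1-q}\ge c\cA_k^{1-q}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Let $\cS$ be a smooth positive function on $(0,\infty)$, equal to $|\mathbb S^{m-1}|r^{m-1}$ near $0$. The metric $dr^2+(\cS/|\mathbb S^{m-1}|)^{2/(m-1)}g_{\mathbb S^{m-1}}$ on $\R^m$ is complete, and its sphere of radius $r$ about the origin has area $\cS(r)$. We prescribe $\cS$ only on $[1,\infty)$. Put
\[
\Gamma(r)=\int_r^\infty\cS^{-\frac1{p-1}} .
\]
If $H$ is smooth, $H'>0$ and $H\to\infty$, the choice
\begin{equation}\label{model}
\cS=(e^H/H')^{p-1}\qquad\text{gives}\qquad\Gamma=e^{-H},\quad\Gamma^{p-1}\cS=(H')^{1-p}\qquad(r\ge1).
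\end{equation}
In this case $\Gamma^{p-1}\cS$ is bounded on $(0,1)$, since $\cS$ is increasing near $0$.

\begin{lemma}\label{lift}
Let $\Gamma$ be finite, and let $\kappa=\kappa(r)$ be positive and continuous, with $\int_M\kappa\Gamma^{p-1}d\mu<\infty$. Assume that
\begin{itemize}
\item[(i)] $p\le2$ and $\min\{\Gamma,1\}^{2-p}\le C\kappa$, or
\item[(ii)] $p\ge2$ and $\kappa$ is nonincreasing.
\end{itemize}
Then there exist $c>0$ and a nontrivial locally Lipschitz function $u:S\to[0,1]$ such that
\begin{equation}\label{lifted}
\partial_tu-\Delta_pu\ge c\kappa u^{p-1},\qquad\int_0^\infty u^{p-1}dt\le C\Gamma^{p-1}.
\end{equation}
Thus $u$ solves \eqref{eq} for every potential $V\le V_0:=c\kappa u^{p-1-q}$. In case {\rm(i)}, moreover, $\iint_St^nV_0^{-\alpha}\,d\mu\,dt<\infty$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $\bar\Gamma=\min\{\Gamma,1\}$ and
\[
G(r)=\int_r^\infty\Big(\frac1{\cS(s)}\int_{B_s}\kappa\bar\Gamma^{p-1}d\mu\Big)^{\frac1{p-1}}ds .
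\]
Replacing $\kappa$ by a small multiple, we may assume that $\int_M\kappa\Gamma^{p-1}d\mu\le\frac12$ and $G(0)\le1$. Then $0<G\le\bar\Gamma$ and $-\Delta_pG=\kappa\bar\Gamma^{p-1}\ge\kappa G^{p-1}$.

\emph{Case} (i). Take $u=e^{-\eps t}G$, with $\eps>0$ so small that $\eps\bar\Gamma^{2-p}\le\kappa/2$. Then
\[
\partial_tu-\Delta_pu\ge\kappa u^{p-1}-\eps u\ge\tfrac12\kappa u^{p-1},
\]
and \eqref{lifted} follows. The last assertion holds because
\[
V_0^{-\alpha}=C(u^{2-p}/\kappa)^\alpha u\le Cu\le Ce^{-\eps t}\kappa\Gamma^{p-1}.
\]

\emph{Case} (ii). We solve $\partial_tu-\Delta_pu=\kappa u^{p-1}$ by the standard implicit time discretization. Fix a smooth, radial, nonincreasing $u^0\not\equiv0$, supported in $B_1$, with $0\le u^0\le G$. For $\tau\in(0,1)$, let $u^{n+1}\in W^{1,p}_0(B_{1/\tau})$ be the unique solution of
\[
u^{n+1}-\tau\Delta_pu^{n+1}=f^n:=u^n+\tau\kappa(u^n)^{p-1},
\]
extended by zero. It is radial. By the comparison principle, the map $f^n\mapsto u^{n+1}$ preserves order and does not increase $L^\infty$ distances. Since $\Delta_pu^0$ and $\kappa$ are bounded and $p\ge2$, induction gives
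\begin{equation}\label{disc}
0\le u^n\le G,\qquad\|u^{n+1}-u^n\|_\infty\le C\tau e^{Cn\tau}.
\end{equation}
For $r<1/\tau$ the equation reads
\begin{equation}\label{flux}
\tau\cS\,|\partial_ru^{n+1}|^{p-2}\partial_ru^{n+1}=\int_{B_r}(u^{n+1}-f^n)\,d\mu .
\end{equation}

Each $u^n$ is nonincreasing in $r$. Indeed, suppose that this holds for $u^n$, hence for $f^n$, and let $(r_1,r_2)$ be a maximal interval on which $\partial_ru^{n+1}>0$. Then $r_2<1/\tau$, because $u^{n+1}\ge0$ vanishes at $1/\tau$. So the right-hand side of \eqref{flux} vanishes at $r_1$ and $r_2$, and is positive in between. This is impossible, since $u^{n+1}-f^n$ is increasing on $(r_1,r_2)$.

Summing \eqref{flux}, we now obtain
\[
\tau\sum_{n=1}^N\cS\,|\partial_ru^n|^{p-1}\le E_N:=\int_Mu^0d\mu+\tau\sum_{n=0}^N\int_M\kappa(u^n)^{p-1}d\mu .
\]
As $p-1\ge1$, Minkowski's inequality gives
\[
\Big(\tau\sum_{n=1}^Nu^n(r)^{p-1}\Big)^{\frac1{p-1}}\le\int_r^{1/\tau}\Big(\tau\sum_{n=1}^N|\partial_ru^n|^{p-1}\Big)^{\frac1{p-1}}\le E_N^{\frac1{p-1}}\,\Gamma(r).
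\]
Inserting this in the definition of $E_N$, we find $E_N\le C+\frac12E_N$. Hence $\tau\sum_{n\ge1}(u^n)^{p-1}\le C\Gamma^{p-1}$, with $C$ independent of $\tau$.

By \eqref{disc} and \eqref{flux}, the piecewise linear interpolants in time are locally Lipschitz on $S$, uniformly in $\tau$. By the same formulas, on compact subsets of $\{r>0\}$ their radial derivatives are equicontinuous in $r$. So along a sequence $\tau\to0$ the interpolants converge locally uniformly, and so do their radial derivatives on $\{r>0\}$. The piecewise constant interpolants have the same limits. The limit $u$ is a weak solution of $\partial_tu-\Delta_pu=\kappa u^{p-1}$ with $u(\cdot,0)=u^0$. Fatou's lemma gives the integral bound in \eqref{lifted}.
\end{proof}

We shall need to smooth sequences. Fix $\eta=(\log2)/(2\theta_2)$. For a positive sequence $x_k=O(k)$, put
\[
x^\sharp(s)=\sum_{k\ge1}x_k\,e^{-\eta\sqrt{1+(s-k)^2}} .
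\]
This function is smooth, $|(x^\sharp)'|\le\eta x^\sharp$, $x^\sharp(k)\ge cx_k$, and $\int_\R x^\sharp\le C\sum x_k$. If $\sum_{k\le n}x_k\le2n$ for all $n$, then $\int_0^sx^\sharp\le C(1+s)$. Below, $R=2^{(k+1)/\theta_2}$ and $T=2^{(k+1)/\theta_1}$, so that $r\le R$ and $t\le T$ on $\Sigma_k$.

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(a)}]
Take $\cS=e^{-r}$ for $r\ge1$, so that every nonnegative power of $r$ is integrable on $M$. Let $\delta=(\Lambda_k^{-1}+k^{-2})^\sharp$ and
\[
V(t)=\frac{\delta(\theta_1\log_2(1+t))}{1+t},\qquad u(t)=\Big(1+(q-1)\int_t^\infty V\Big)^{-\alpha}.
\]
Then $V$ is bounded and integrable in $t$, and $u'=Vu^q$. The substitution $s=\theta_1\log_2(1+t)$ gives
\[
\cA_k\le C\int_0^{k+1+\theta_1}2^{(s-k)(1+\alpha)}\delta(s)^{-\alpha}ds\le C\delta(k)^{-\alpha}\le C\Lambda_k^\alpha .
\]
Since $\delta(s)\ge c(1+s)^{-2}$, we also have $\cB_k\le Ck^{2\beta}(2^{-kp}T)^{1+\beta}$. This decays exponentially, because $p\theta_1>1$.
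\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(b)}]
By Lemma \ref{lem3}, $\sum2^j\bar y_j^{\,q+1}<\infty$. In particular $y_k\le Ck$, that is, $\Lambda_k\ge ck^{-q-1}$. For $k\in I_j$ put
\[
x_k=y_k/\bar y_j,\qquad\tilde x_k=y_k\bar y_j^{\,q}+k^{-2}.
\]
Then $\sum_{k\le n}x_k\le2n$, $\sum\tilde x_k<\infty$ and $\tilde x_kx_k^q\ge1/\Lambda_k$. With positive constants $D_0,\eps$ to be chosen, define $\delta=\tilde x^\sharp$ and $D=D_0+\eps x^\sharp$. We regard them as functions of $r\ge1$ through $s=\theta_2\log_2r$. Use the model \eqref{model} with
\[
H(1)=0,\qquad H'=D/r,\qquad\kappa=\delta D^{p-1}r^{-p}\quad(r\ge1),
\]
and let $\kappa$ be constant on $[0,1]$.

By the choice of $\eta$, $\kappa$ is nonincreasing. For $r\ge1$ we have $\kappa\Gamma^{p-1}\cS=\delta/r$, which is integrable, and
\[
\kappa\ge cr^{-p}(1+\log r)^{-2},\qquad D_0\log r\le H\le(D_0+C_1\eps)\log r+C,
\]
where $C_1$ does not depend on $D_0,\eps$. In particular
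\[
\mu(B_R)\le CR^N,\qquad N:=p+(p-1)(D_0+C_1\eps).
\]
If $p<2$, choose $\eps=1$ and $D_0>p/(2-p)$; then Lemma \ref{lift}(i) applies. If $p\ge2$, Lemma \ref{lift}(ii) applies, and we choose $D_0,\eps$ so small that
\begin{equation}\label{N}
p+N(p-2)<\theta_2/\theta_1 .
\end{equation}
This is possible because $\theta_2/\theta_1>p(p-1)$.

Let $u,V_0$ be given by Lemma \ref{lift}, and set $V=\min\{V_0,(2+\rho)^K\}$. The weight $\Psi(k^{-1}\log_+V)$ is bounded on $\Sigma_k$, uniformly in $k$. The measure of $\Sigma_k$ is at most $C^k$. So, for large $K$, the set where $V\ne V_0$ contributes at most $C2^{-k}$ to $\cA_k$ and $\cB_k$. It remains to estimate the integrals with $V_0$ in place of $V$.

We have $V_0^{-\beta}=C\kappa^{-\beta}u^{p-1}$. By \eqref{id} and \eqref{model},
\[
r^{-p(1+\beta)}\kappa^{-\beta}\Gamma^{p-1}\cS=(\delta D^q)^{-\beta}/r\qquad(r\ge1).
\]
Integrate first in time, using \eqref{lifted}, and then change the variable $r$ to $s$. This gives
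\[
\cB_k\le C2^{-k}+C\int_0^{k+1}2^{(s-k)p(1+\beta)}(\delta D^q)^{-\beta}ds .
\]
The logarithmic derivative of $(\delta D^q)^{-\beta}$ in $s$ is bounded in absolute value by $(q+1)\beta\eta<p(1+\beta)\log2$. At $s=k$ we have $\delta D^q\ge c/\Lambda_k$. Hence $\cB_k\le C2^{-k}+C\Lambda_k^\beta\le C\Lambda_k^\beta$.

If $p<2$, the last assertion of Lemma \ref{lift} gives $\cA_k\le C2^{-k}$. If $p\ge2$, put $\nu=\alpha/\beta\le1$. Then $V_0^{-\alpha}=C\kappa^{-\alpha}u^{(p-1)\nu}$ and $1-\nu=(p-2)(\alpha+\nu)$. Moreover,
\[
\int_0^\infty\!\!\int_{B_R}u^{p-1}d\mu\,dt\le C\int_{B_R}\Gamma^{p-1}d\mu\le CR^p .
\]
By H\"older's inequality on $B_R\times(0,T)$,
\[
\cA_k\le C2^{-k}+CT^{-1-\alpha}(k^2R^p)^\alpha(TR^N)^{1-\nu}R^{p\nu}=C2^{-k}+Ck^{2\alpha}\Big(\frac{R^{p+N(p-2)}}T\Big)^{\alpha+\nu}.
\]
Since $T=R^{\theta_2/\theta_1}$, this decays exponentially by \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(c)}]
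Here $p\le2$ and $\int_0^\infty\Psi^{-1/(q\beta)}=\infty$. Every nondecreasing function $f$ has a smooth nondecreasing majorant bounded by $f(\cdot+1)$, obtained by averaging over $[s,s+1]$. So we may assume that $\Psi$ is continuous.

Let $\mathcal G=\{s\ge0:\Psi(s)\le e^{\beta s/2}\}$. This set is closed, and $\int_{\mathcal G}\Psi^{-1/(q\beta)}=\infty$, because the integral over its complement is finite. Fix $K$ with $K\min\{\alpha,\beta/2\}\ge p$, and put
\[
L(s)=\min\big(\mathcal G\cap[Ks,\infty)\big).
\]
Then $L$ is nondecreasing, and $L(s)=Ks$ whenever $Ks\in\mathcal G$. Hence $\int_0^\infty\Psi(L(s))^{-1/(q\beta)}ds=\infty$. Choose a smooth nondecreasing $\psi\ge\Psi(L)^{1/(q\beta)}$ with $\int_0^\infty ds/\psi=\infty$. The solution of
\[
H'=e^r\psi(H),\qquad H(1)=1,
\]
exists for all $r\ge1$, and $H\ge r$. Use the model \eqref{model}, with $\kappa=r^{-2}(H')^{p-1}$ for $r\ge1$ and $\kappa$ constant on $[0,1]$. Then $\kappa\ge c>0$, and $\kappa\Gamma^{p-1}\cS=r^{-2}$ for $r\ge1$. Let $u,V_0$ be given by Lemma \ref{lift}(i). Set
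\[
V=\min\{V_0,e^{L(H)}\},
\]
where in this formula and in the next one $H=1$ on $B_1$. Since $L(H)\in\mathcal G$ and $L(H)\ge KH$,
\[
V^{-\alpha}\le V_0^{-\alpha}+e^{-pH},\qquad V^{-\beta}\,\Psi\Big(\frac{\log_+V}k\Big)\le V_0^{-\beta}\psi(H)^{q\beta}+e^{-pH}.
\]

For $r\ge1$ we have $e^{-pH}\cS\le e^{-r}$. So the term $e^{-pH}$ contributes at most $CT^{-\alpha}$ to $\cA_k$, and at most $C2^{-kp(1+\beta)}T$ to $\cB_k$. By Lemma \ref{lift}, the term $V_0^{-\alpha}$ contributes at most $C2^{-k}$ to $\cA_k$. Finally, for $r\ge1$,
\[
\cS\,\psi(H)^{q\beta}\int_0^\infty V_0^{-\beta}dt\le C\kappa^{-\beta}(H')^{1-p}\psi(H)^{q\beta}=Cr^{2\beta}e^{-q\beta r},
\]
and the left-hand side is bounded for $r<1$. So the remaining term contributes at most $C2^{-k}$ to $\cB_k$. All these contributions decay exponentially.
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec5}

In both proofs we use
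\[
\varphi_k=\min\{1,(2-r/R_k)_+,(2-t/T_k)_+\}.
\]
This sequence is exhausting if $R_{k+1}\ge2R_k$ and $T_{k+1}\ge2T_k$ for large $k$. On $G_k$ we have $|\nabla\varphi_k|=1/R_k$ a.e.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let
\[
\theta=\frac{\sigma_1}{1+\alpha-\sigma_2},\qquad\nu=\frac{\delta_1+\delta_2-\alpha}{1+\alpha-\sigma_2},\qquad R_k=K^k,\qquad T_k=R_k^\theta k^\nu,
\]
with $K$ large. The relation between the $\sigma_i$ makes the powers of $R_k$ cancel, and we find
\[
a_k\le Ck^{\delta_1+\delta_2-\nu(1+\alpha-\sigma_2)}=Ck^\alpha,\qquad b_k(1)\le Ck^{\delta_3+\delta_4+\nu\sigma_4}\le Ck^\beta,
\]
the last step by \eqref{logs}. If $p>2$, put $\beta'=\alpha$. In all cases $\iint_{G_k}V^{-\beta'}\le C^k$, since $f^{-\beta'}\le1+f^{-\beta}$. Lemma \ref{lem4} gives $b_k(\Psi_0)\le Ck^\beta$. So Proposition \ref{prop}(I) applies with $\Lambda_k=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
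The choice of the time scale below, and the idea of selecting scales when $p<2$, come from \cite{QS}. Put
\[
R_k=2^k,\qquad v_k=\mu(B_{2R_k}),\qquad T_k=R_k^pv_k^{p-2},\qquad\Lambda_k^{-1}=h(2R_k)\,T_k\,v_k^{1-q}.
\]
Since $h(R)\mu(B_R)^{p-1-q}$ is nonincreasing, the hypothesis gives $\sum1/\Lambda_k=\infty$. On $B_{2R_k}$ we have $V\ge h(2R_k)$. Hence
\[
a_k\le C\Lambda_k^\alpha,\qquad b_k^\pm\le CT_kv_kR_k^{-p(1+\beta\pm\eps)}h(2R_k)^{-(\beta\pm\eps)},
\]
and so $b_k^+b_k^-\le C\Lambda_k^{2\beta}$. If $p\ge2$, then $T_{k+1}\ge2T_k$, and Proposition \ref{prop}(II) applies.

Let $p<2$. Then $v_k^{2-p}=2^{kp}/T_k$ and $T_{k+1}\le4T_k$. The sum of $1/\Lambda_k$ over $\{k:T_k<4^i\}$ is finite for each $i$, because $v_k$ is bounded below by a growing exponential on this set. In particular $(T_k)$ is unbounded. For large $i$, the set $J_i=\{k:4^i\le T_k<4^{i+1}\}$ is therefore nonempty, and its first element $k_i$ is strictly increasing in $i$. On $J_i$ we have $v_k^{2-p}\asymp2^{kp}4^{-i}$, whence $\sum_{k\in J_i}1/\Lambda_k\le C/\Lambda_{k_i}$. Thus $\sum_i1/\Lambda_{k_i}=\infty$, and the sum still diverges over the even $i$ or over the odd $i$. The corresponding functions $\varphi_{k_i}$ form an exhausting sequence, and Proposition \ref{prop}(II) completes the proof.
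\end{proof}

\end{document}
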